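\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PPAD}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\PC}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\FC}{\textup{\textsc{Feedback-Circuit}}\xspace}
\newcommand{\SSp}{\textup{\textsc{2D-StrongSperner}}\xspace}
\newcommand{\PURE}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\NOT}{\textup{\textsf{NOT}}\xspace}
\newcommand{\COPY}{\textup{\textsf{COPY}}\xspace}
\newcommand{\AND}{\textup{\textsf{AND}}\xspace}
\newcommand{\OR}{\textup{\textsf{OR}}\xspace}
\newcommand{\NAND}{\textup{\textsf{NAND}}\xspace}
\newcommand{\NOR}{\textup{\textsf{NOR}}\xspace}
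\newcommand{\eps}{\varepsilon}
\newcommand{\pcp}{\ensuremath{(\dagger)}\xspace}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\val}{val}

\title{\PC with Almost No Feedback:\\ Low Soundness for \PPAD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \PC problem of Deligkas, Fearnley, Hollender, and Melissourgos is \PPAD-complete. By the recently announced PCP theorem for \PPAD, it remains so when a small unspecified fraction of the gates may be violated. We study the other end of the scale. Given a set of \emph{feedback gates} that meets every cycle, we ask for an assignment that satisfies the acyclic part of the circuit and only a few of the feedback gates.

We show that satisfying two feedback gates is \PPAD-complete, however many there are to choose from, while satisfying one is easy. Starting from the PCP theorem for \PPAD, we show that if the acyclic part has depth $D$, then the threshold between easy and hard fractions of feedback gates is $2^{-\Theta(D)}$. In particular, every constant fraction is hard at some constant depth.

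It follows from our construction that finding an $\eps$-Nash equilibrium of a bounded-degree graphical game with $m$ actions is \PPAD-hard for all $\eps<1-1/m$, even if only the average regret has to be at most $\eps$. This is tight for every $m$. The previous bound was $1/2$, which had been conjectured to be optimal.
\end{abstract}

\section{Introduction}

Computing a Nash equilibrium is complete for the class \PPAD~\cite{Pap94,DGP09,CDT09}. Rubinstein~\cite{Rub18} showed that, in games with many players, hardness survives a small constant error. Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM24} then obtained explicit constants, several of them optimal. Their main theorem is the \PPAD-completeness of \PC, the problem of assigning values in $\{0,1,\bot\}$ to the nodes of a circuit with cycles so that every gate is satisfied.

A second kind of approximation allows some constraints to fail altogether. Babichenko, Papadimitriou, and Rubinstein~\cite{BPR16} conjectured that generalized circuits stay hard when a small constant fraction of the gates may be violated. The corresponding statement for \PC is equivalent~\cite{DFHM26}, and a recent preprint of OpenAI~\cite{Ope26} proves the conjecture. We call this result the \emph{PCP theorem for} \PPAD.

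That theorem says that it is hard to satisfy \emph{nearly all} constraints. For \textsf{NP}, many tight results also need \emph{low soundness}, meaning that it is hard to satisfy even a small fraction of them~\cite{Raz98}. Graphical games show the same need in \PPAD. With two actions per player, the threshold for $\eps$-Nash equilibria is $1/2$, and it was conjectured in~\cite{DFHM24} that more actions do not change it. Simulating a circuit gate by gate does stop at $1/2$: a player who may lose that much can mix evenly between the actions encoding $0$ and $1$, whatever her inputs are.

\paragraph{Our contribution.}
We prove a low-soundness version of the main theorem of~\cite{DFHM24}, with the same gates. The difficulty of a \PC instance lies in its cycles, so we designate a set of feedback gates whose removal leaves an acyclic circuit. A solution must satisfy the acyclic part and a prescribed number of feedback gates. The original problem asks for all of them, and asking for none is trivial. We show the following, where \pcp marks the statements that use the PCP theorem for \PPAD.
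\begin{itemize}
\item Satisfying any two out of $k$ feedback gates is \PPAD-complete for every $k\ge2$. One gate can be satisfied in polynomial time.
\item \pcp If the acyclic part has depth $D$, then satisfying a $2^{-cD}$ fraction of the feedback gates is \PPAD-complete, for a constant $c>0$ and all large $D$. A $2^{-D-3}$ fraction can be satisfied in polynomial time.
\end{itemize}
The second result is our main theorem. The circuits behind it also give tight bounds for graphical games, which are collected in the table below.

\begin{center}
\begin{tabular}{l|c|c}
Quantity & Polynomial time & \PPAD-hard\\ \hline
Number of feedback gates & $1$ & $2$\\
Fraction of feedback gates at depth $D$ & $2^{-D-3}$ & $2^{-cD}$ \pcp\\
$\eps$-Nash equilibrium, $m$ actions & $1-1/m$ & below $1-1/m$ \pcp\\
$\eps$-Nash equilibrium, in-degree $d$ & $1-\Omega(1/d)$ & $1-d^{-\Omega(1)}$ \pcp\\
Fraction of well-supported players, $m$ actions & $1/m$ & above $1/m$ \pcp
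\end{tabular}
\end{center}

Two earlier results are close to ours. Gao, Roghani, Rubinstein, and Saberi~\cite{GRRS24} proved that finding just three colors in a small simplex of a high-dimensional Sperner coloring is \PPAD-complete. Our first result is a \PC counterpart of theirs, and follows their idea of using a hard planar instance once for each dimension. The depth of that construction is polynomial.

Deng, Li, Wang, and Zhang~\cite{DLWZ26} recently amplified the hardness of $\eps$-Nash equilibria to every $\eps<1$ in games with constantly many players, by filtering out probability mass over several rounds. This already contradicts the conjecture above under the exponential time hypothesis for \PPAD. Their games have an unbounded number of actions and can be solved in quasipolynomial time~\cite{LMM03}. We obtain \PPAD-hardness, and the exact threshold for each fixed number of actions.

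\paragraph{Open Questions.}
Our results leave three things undetermined.
\begin{itemize}
\item What fraction of \emph{all} gates may be violated before \PC becomes easy? When every node feeds exactly one gate, Kanellopoulos and Melissourgos~\cite{KM26} show that any fraction above $1/8$ suffices. We give no explicit lower bound for this quantity, or for our constant $c$.
\item Can the threshold $1-1/m$ be proved without the PCP theorem for \PPAD? Our main theorem cannot, since it implies that theorem (Section~\ref{sec:restr}).
\item What are the thresholds for polymatrix games? Our payoffs are not sums of pairwise terms, so this question from~\cite{DFHM24} remains open.
\end{itemize}

\subsection{Proof Overview for Our Main Result}

Call an acyclic circuit a \emph{resolver} if it has one output for each input, and copies every input that is $0$ or $1$ to its output. Join each output back to its input by a \NOT gate. Such a gate can only be satisfied when the output is $\bot$. So our goal is a resolver for which it is hard to make many outputs equal to $\bot$.

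A hard \PC instance gives a weak resolver directly: unless its evaluation reveals a solution, a small fraction of its outputs are bits. We would like to apply it repeatedly, and there are two obstacles.
\begin{enumerate}
\item \textbf{The same positions may be resolved every time.} To make progress we must gather the $\bot$ values into full blocks, although no gate can test for $\bot$. We build a gadget that moves an unresolved value to a vacant position, and later carries the resolved value back. Neither direction creates additional unresolved values. The construction then becomes a game with tokens, in which we move tokens and an adversary must delete a few from every full block.
\item \textbf{Gathering costs depth.} Collecting the remaining tokens from scratch after each deletion would be too slow. We arrange the positions in levels of halving size, move tokens between consecutive levels along expanders, and let all levels work at once. A potential function then drops by a constant factor in each round of constant depth.
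\end{enumerate}
Moving items along the matchings of an expander is the halving technique of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS83}. The levels are modeled on the constructions of Pippenger~\cite{Pip96} and Spielman~\cite{Spi96}.

\section{The \FC Problem}

\paragraph{Gates.}
We recall the definitions of~\cite{DFHM24}. Nodes take values in $\{0,1,\bot\}$, and the values $0$ and $1$ are called \emph{pure}. A \emph{logical} gate (\NOT, \COPY, \AND, \OR, \NAND, or \NOR) is satisfied if its output is correct whenever the pure values among its inputs determine the result. For instance, an \AND gate with inputs $0$ and $\bot$ must output $0$, while with inputs $1$ and $\bot$ it may output anything. A \PURE gate has one input and two outputs. At least one output must be pure, and a pure input must be copied to both outputs.

A \PC instance $(V,G)$ consists of nodes and gates, with each node the output of exactly one gate. Its \emph{interaction graph} has an edge from each input of a gate to each output of that gate. An assignment satisfying all gates always exists, and finding one is \PPAD-complete.

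\paragraph{Violated gates.}
The $\delta$-\PC problem asks for an assignment that satisfies at least a $1-\delta$ fraction of the gates. The next theorem is proved for generalized circuits in~\cite{Ope26}, and is equivalent to the form below by~\cite[Theorem~2.2]{DFHM26}.

\begin{theorem}[PCP theorem for \PPAD]\label{thm:pcp}
There is a constant $\delta>0$ for which $\delta$-\PC is \PPAD-hard, on instances with \NAND and \PURE gates in which each node is an input of exactly one gate.
\end{theorem}

The paper~\cite{Ope26} is a preprint, and we have not checked its proof. We use it only as a black box. The proof of each statement marked \pcp is an unconditional reduction from $\delta$-\PC on these instances, valid for every constant $\delta>0$.

Low soundness is impossible if all gates are counted alike. The all-$\bot$ assignment satisfies every logical gate and the all-$0$ assignment satisfies every \PURE gate, so one of them satisfies half of the gates. We therefore count only the gates that close cycles.

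\paragraph{Formal definition.}
\begin{definition}[\FC]
An instance is a \PC instance $(V,G)$ with a nonempty set $F\subseteq G$ of \emph{feedback gates}, such that deleting the edges of these gates makes the interaction graph acyclic. Its \emph{depth} is the length of a longest path in the remaining graph. To \emph{satisfy $s$ feedback gates} is to find an assignment that satisfies every gate in $G\setminus F$ and at least $s$ gates in $F$.
\end{definition}

The case $s=|F|$ is \PC, and so the problem lies in \PPAD for every $s\le|F|$. The case $F=G$ and $s=(1-\delta)|F|$ is $\delta$-\PC. Our main result is the following.

\begin{theorem}\label{thm:main}
The following hold for \FC.
\begin{enumerate}
\item At depth $D$, one can satisfy $\lceil 2^{-D-3}|F|\rceil$ feedback gates in polynomial time.
\item \pcp There are constants $c>0$ and $D_0$ such that, for every $D\ge D_0$, satisfying $2^{-cD}|F|$ feedback gates is \PPAD-complete on instances of depth at most $D$.
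\item \pcp For every $\alpha\in(0,1)$, satisfying $|F|^{\alpha}$ feedback gates is \PPAD-complete on instances of depth $O(\log|F|)$.
\end{enumerate}
\end{theorem}

By part 1, a single feedback gate can always be satisfied. Without a depth bound this is the exact limit.

\begin{theorem}\label{thm:two}
Satisfying two feedback gates is \PPAD-complete. The reduction can produce any prescribed number $k\ge2$ of feedback gates, in time polynomial in $k$ and the size of its input.
\end{theorem}

The hardness results are proved in Section~\ref{sec:hard}, and the algorithm is given in Appendix~\ref{app:alg}.

\subsection{Alternative Gates and Further Restrictions}\label{sec:restr}

The hardness results hold with the original two gate types, \NOR and \PURE. A \COPY gate is a \PURE gate with one output ignored. A \NOT gate is a \PURE gate followed by a \NOR gate. The other logical gates are obtained from \NOR and \NOT by De Morgan's laws. This multiplies size and depth by a constant. All of our feedback gates are \NOT gates, and for these we put only the \NOR gate into $F$.

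We can also tolerate some violations in the acyclic part.

\begin{corollary}\label{cor:robust}
\pcp For every $\eta\in(0,1]$ there is a $\gamma>0$ such that, at constant depth, it is \PPAD-hard to find an assignment that satisfies at least $\eta|F|$ gates of $F$ and violates at most $\gamma|G|$ gates of $G\setminus F$.
\end{corollary}

\begin{proof}
Take the instances of Theorem~\ref{thm:main} for the fraction $\eta/2$. By Theorem~\ref{thm:resolver} they have constant depth, constant fan-out, and $|G|=O(|F|)$. Given an assignment as in the statement, recompute in topological order the violated gates of $G\setminus F$, together with all gates of $G\setminus F$ that they reach without passing through $F$. Now all of $G\setminus F$ is satisfied. Each violated gate reaches a constant number of gates, so $O(\gamma|F|)$ feedback gates have had an input changed. For small $\gamma$, at least $\eta|F|/2$ feedback gates remain satisfied.
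\end{proof}

For $\eta=1/2$ and small enough $\delta$, every solution of $\delta$-\PC on these instances is such an assignment. So the PCP theorem for \PPAD is also necessary for our main result.

\section{\PPAD-completeness of \FC}\label{sec:hard}

\subsection{Resolvers}

An \emph{open circuit} is an acyclic circuit with input nodes that are not outputs of any gate. An \emph{evaluation} is an assignment that satisfies all of its gates. The inputs need not determine the evaluation. The \emph{fan-out} is the largest number of gates that read one node. We describe subcircuits by formulas in $\wedge,\vee,\neg$. Where a gate would read the same node twice, we pass one of the wires through a \COPY gate.

A value $y$ \emph{refines} $x$ if $x=\bot$ or $y=x$. We apply this to tuples entry by entry.

\begin{definition}
A \emph{resolver} of width $n$ is an open circuit with inputs $x=(x_1,\dots,x_n)$ and outputs $x^*=(x^*_1,\dots,x_n^*)$ such that $x^*$ refines $x$ in every evaluation. It has \emph{defect} $h$ for an instance $I$ of a search problem if a solution of $I$ can be computed in polynomial time from any evaluation in which more than $h$ outputs are $\bot$.
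\end{definition}

\begin{lemma}[Feedback Lemma]\label{lem:feedback}
A resolver of width $n$, depth $D$, and defect $h$ for $I$ gives a \FC instance with $n$ feedback gates and depth $D$, in which satisfying more than $h$ feedback gates yields a solution of $I$.
\end{lemma}

\begin{proof}
For each $i$, add a feedback \NOT gate with input $x_i^*$ and output $x_i$. Suppose that it is satisfied and that $x_i^*=b$ is pure. Then $x_i=1-b$, and so $x_i^*=1-b$, a contradiction. Hence every satisfied feedback gate has $x_i^*=\bot$.
\end{proof}

All of our gadgets use the following small version of the purification and sorting stages of~\cite{DFHM24}.

\begin{lemma}[Thermometer Lemma]
For each constant $k$ there is an open circuit with input $x$ and outputs $t_1,\dots,t_k$ such that, in every evaluation, all outputs equal $x$ if $x$ is pure, and
\begin{equation}\label{eq:T}
t_i=1\quad\text{or}\quad t_j=0\qquad\text{whenever } i<j.
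\end{equation}
\end{lemma}

\begin{proof}
Take a binary tree of \PURE gates with root $x$ and $k$ leaves. A pure node passes its value to its whole subtree, and each gate has a pure output, so at most one leaf is $\bot$. Let $t_j$ be the \OR, over all sets of $j$ leaves, of the \AND of these leaves. If exactly $q$ leaves are $1$, then $t_j=1$ for $j\le q$. For $j\ge q+2$ each set of $j$ leaves contains a $0$, so $t_j=0$. Both claims follow.
\end{proof}

We call $(t_1,\dots,t_k)$ a \emph{thermometer} of $x$. By~\eqref{eq:T}, if $t_j=\bot$, then all earlier entries are $1$ and all later entries are $0$.

\subsection{Two Weak Resolvers}

The first resolver comes from Theorem~\ref{thm:pcp}. Put $\beta=\delta/2$.

\begin{lemma}\label{lem:base}
For a $\delta$-\PC instance $I$ as in Theorem~\ref{thm:pcp} with $N$ nodes, one can construct a resolver of width $N$ and defect $(1-\beta)N$, with size $O(N)$, constant depth, and constant fan-out.
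\end{lemma}

\begin{proof}
There is an input $x_v$ for each node $v$ of $I$. Let $(t_1^v,t_2^v,t_3^v)$ be a thermometer of $x_v$, and write $a_v=t_2^v$. For each gate of $I$, add a copy that reads the nodes $a_u$ in place of its inputs $u$, and writes to new nodes $b_v$ in place of its outputs $v$. The outputs of the resolver are
\[x_v^*=t_3^v\vee(t_1^v\wedge\neg b_v).\]
If $x_v$ is pure, then $t_1^v=t_3^v=x_v$, and so $x_v^*=x_v$.

Suppose that $x_v^*=\bot$. If $b_v=1$, then $t_3^v=\bot$, and so $a_v=1$. If $b_v=0$, then $t_1^v\ne1$, and so $a_v=0$. Thus $a_v$ refines $b_v$. A satisfied gate stays satisfied when its outputs are refined. Hence the assignment $v\mapsto a_v$ satisfies each gate of $I$ all of whose outputs $v$ have $x_v^*=\bot$.

If more than $(1-\beta)N$ outputs are $\bot$, then this assignment violates fewer than $\delta N/2$ gates. Since $I$ has at least $N/2$ gates, it is a solution.
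\end{proof}

The second resolver does not need Theorem~\ref{thm:pcp}. In the \SSp problem we are given a Boolean circuit computing $\lambda:\{0,\dots,2^\ell-1\}^2\to\{0,1\}^2$, where $\lambda_i(p)=0$ if $p_i=0$, and $\lambda_i(p)=1$ if $p_i=2^\ell-1$. We must find a set of points, pairwise at $\ell_\infty$-distance at most $1$, on which neither $\lambda_1$ nor $\lambda_2$ is constant. As noted in~\cite{DFHM24}, this is \PPAD-hard by the work of Chen and Deng~\cite{CD09}. Appendix~\ref{app:sperner} gives the details.

We read the coordinates in Gray code, as is usual in metastability-containing circuits~\cite{FFL18}. Set $\val(0)=0$ and $\val(1)=1$, and for a string $w$ of length $\ell-1$ set $\val(0w)=\val(w)$ and $\val(1w)=2^\ell-1-\val(w)$.

\begin{lemma}\label{lem:pair}
For a \SSp instance one can construct a resolver of width $2$ and defect $1$ in polynomial time.
\end{lemma}

\begin{proof}
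We first turn a node $x$ into a string $\Gamma_\ell(x)$ of $\ell$ nodes. Let $\Gamma_1(x)=x$. For $\ell>1$, take a thermometer $(t_1,t_2,t_3)$ of $x$, put $y=t_1\wedge\neg t_3$, and let $\Gamma_\ell(x)$ be $t_2$ followed by $\Gamma_{\ell-1}(y)$. We claim the following.
\begin{enumerate}
\item[(i)] If $x=b$ is pure, then $\Gamma_\ell(x)$ is pure and has value $b(2^\ell-1)$.
\item[(ii)] At most one entry of $\Gamma_\ell(x)$ is $\bot$, and the values of the bit strings refining it differ by at most $1$.
\end{enumerate}
We use induction on $\ell$, the case $\ell=1$ being clear. If $x=b$, then $t_2=b$ and $y=0$, which gives (i). If $t_2$ is pure, then (ii) is inherited from $\Gamma_{\ell-1}(y)$. If $t_2=\bot$, then $y=1$, so $\Gamma_{\ell-1}(y)$ is pure with value $2^{\ell-1}-1$. The two refinements then have values $2^{\ell-1}-1$ and $2^{\ell-1}$.

Given inputs $x_1,x_2$, make five copies of the string $\Gamma_\ell(x_1)\Gamma_\ell(x_2)$, using a \PURE tree for each entry. At most two entries are $\bot$, so at least three copies are entirely pure. By (ii), these encode points at pairwise distance at most $1$. Apply a Boolean circuit for $\lambda$ to each of the five copies. Let $x_i^*$ be the majority of the five values of $\lambda_i$, written as an \OR of the \AND{}s of all triples.

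If $\lambda_i$ has the same value $b$ on all pure copies, then $x_i^*=b$. By (i) and the boundary conditions, this happens whenever $x_i=b$ is pure, so the circuit is a resolver. If both outputs are $\bot$, then the pure copies form a solution.
\end{proof}

\subsection{Reducing the Defect}

We now combine many copies of a resolver $B$ of width $N$ and defect $h$. The circuit operates on $n$ \emph{slots}. It first runs forwards through a sequence of stages, and then runs backwards through the same sequence.

\paragraph{Step 1: Stages.}
A \emph{stage} is an open circuit with input tuples $x,y^*$ and output tuples $y,x^*$, each with one entry per slot, and with no path from $y^*$ to $y$. We require that every evaluation in which $y^*$ refines $y$ has two properties:
\begin{enumerate}
\item[(S1)] $x^*$ refines $x$;
\item[(S2)] $x^*$ has at most as many $\bot$ entries as $y^*$.
\end{enumerate}
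A stage on some of the slots extends to the others by the identifications $y_i=x_i$ and $x_i^*=y_i^*$. Any resolver is a stage: take $y$ to be its output, and put $x^*=y^*$. We need two further stages.

\begin{lemma}[Cleaning Lemma]\label{lem:clean}
There is a constant-size stage on one slot in which $y=0$ whenever $x$ is pure.
\end{lemma}

\begin{proof}
Take a thermometer $(t_1,t_2,t_3)$ of $x$, and put
\[y=t_1\wedge\neg t_3,\qquad x^*=t_2\vee y^*.\]
If $x$ is pure, then $y=0$. Hence $y^*=0$ and $x^*=t_2=x$, which gives (S1). For (S2), suppose that $y^*$ is pure. If $t_2$ is pure, then so is $x^*$. If $t_2=\bot$, then $y=1$, and so $y^*=x^*=1$.
\end{proof}

\begin{lemma}[Moving Lemma]\label{lem:move}
There is a constant-size stage on two slots $a,b$ in which $y_a=0$ if $x_a=0$ or $x_b=0$, and $y_b=0$ if $x_a=x_b=0$.
\end{lemma}

\begin{proof}
Take a thermometer $(t_1,t_2,t_3,t_4)$ of $x_b$, and put
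\begin{align*}
y_a&=x_a\wedge t_1, & y_b&=(x_a\wedge\neg t_2)\vee t_4,\\
x_a^*&=y_a^*\vee(y_b^*\wedge\neg t_3), & x_b^*&=y_b^*\wedge t_3.
\end{align*}
The claims about $y_a$ and $y_b$ are immediate. Suppose that $y^*$ refines $y$. For (S1) we check each pure input.
\begin{itemize}
\item If $x_b=0$, then $t_3=0$, and so $x_b^*=0$.
\item If $x_b=1$, then $t_3=t_4=1$. So $y_b^*=y_b=1$ and $x_b^*=1$.
\item If $x_a=0$, then $y_a^*=y_a=0$. By~\eqref{eq:T}, either $t_3=1$, or else $t_4=0$ and hence $y_b^*=y_b=0$. In both cases $x_a^*=0$.
\item If $x_a=1$, then by~\eqref{eq:T} either $t_1=1$ or $t_2=t_3=0$. In the first case $y_a^*=y_a=1$, and in the second $y_b^*=y_b=1$. In both cases $x_a^*=1$.
\end{itemize}
For (S2) we distinguish the values of $t_3$.
\begin{itemize}
\item If $t_3=1$, then $x_a^*$ is pure whenever $y_a^*$ is, and $x_b^*$ is pure whenever $y_b^*$ is.
\item If $t_3=0$, then $x_b^*=0$, and $x_a^*$ is pure whenever both $y_a^*$ and $y_b^*$ are.
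\item If $t_3=\bot$, then $t_2=1$ and $t_4=0$, so $y_b^*=y_b=0$. Hence $x_b^*=0$, and $x_a^*$ is pure whenever $y_a^*$ is.\qedhere
\end{itemize}
\end{proof}

\paragraph{Step 2: The token game.}
The game starts with one token on each slot. A \emph{schedule} is a sequence of operations of two kinds, fixed in advance.
\begin{itemize}
\item A \emph{move} from $a$ to $b$. If $a$ has a token and $b$ has none, then the token passes to $b$. Otherwise nothing happens.
\item An \emph{erasure} on a block of $N$ slots. An adversary removes tokens from the block, and must leave at most $h$ there.
\end{itemize}
We turn a schedule into a circuit. A move becomes the stage of Lemma~\ref{lem:move}. An erasure becomes a copy of $B$ on the block, followed by a cleaning stage on each of its slots. The tuple $y$ of each stage is the tuple $x$ of the next, and the tuple $x^*$ of each stage is the tuple $y^*$ of the previous one. In the last stage we put $y^*=y$. The inputs and outputs of the circuit are the tuples $x$ and $x^*$ of the first stage.

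\begin{lemma}[Token Lemma]\label{lem:token}
If a schedule leaves at most $h'$ tokens against every adversary, then its circuit is a resolver of defect $h'$.
\end{lemma}

\begin{proof}
The circuit is acyclic, because no stage has a path from $y^*$ to $y$. Fix an evaluation. In the last stage $y^*$ refines $y$, and by (S1) and backward induction this holds in every stage. So the circuit is a resolver. By (S2), its number of $\bot$ outputs is at most the number of $\bot$ entries in the final tuple $y$.

If some copy of $B$ has more than $h$ outputs equal to $\bot$, then we obtain a solution from that copy. Suppose that none does. Let the adversary remove, at each erasure, the tokens on the slots where the output of $B$ is pure. This is a legal strategy.

We claim that after each operation, every slot without a token has value $0$ in the current tuple $y$. Initially there is no such slot. A move preserves the claim by Lemma~\ref{lem:move}. Consider a slot of an erased block that has no token after the erasure. Either the adversary removed its token, or it had none and entered $B$ with value $0$. In both cases its output from $B$ is pure, and cleaning turns it into $0$.

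So the final tuple $y$ has at most $h'$ nonzero entries, and at most $h'$ outputs are $\bot$.
\end{proof}

\paragraph{Step 3: The schedule.}
From now on $B$ is the resolver of Lemma~\ref{lem:base}, so $h=(1-\beta)N$. Fix an integer $L\ge1$. The slots are divided into levels $S_0,\dots,S_L$ with $|S_i|=2^{L-i}N$, and each level is divided into blocks of size $N$.

We use a standard fact about expanders. For every $\sigma>0$ there is a $d$ such that, for every $s$, one can construct in time polynomial in $s$ a $d$-regular multigraph on $s$ vertices whose nontrivial eigenvalues are at most $\sigma d$ in absolute value. (Add loops to the graphs of~\cite[Lemma~2.1]{Din07} and take a power; see~\cite{HLW06}.) Choose $\sigma^2=\beta/64$, and let $H_s$ be the bipartite double cover of this graph. It is a union of $d$ perfect matchings.

Suppose that a set $R$ on the left of $H_s$ and a set $E$ on the right have no edge between them, and let $r$ and $e$ be their densities. The expander mixing lemma gives $re\le\sigma\sqrt{r(1-r)e(1-e)}$, and so $re\le\sigma^2(1-e)$. Therefore
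\begin{equation}\label{eq:exp}
|E|\ge\beta s/2\quad\Longrightarrow\quad |R|\le(s-|E|)/32.
\end{equation}

For $i<L$, the \emph{transfer} at level $i$ is the following list of operations. Let $s=|S_{i+1}|$. Split $S_i$ into two halves, and join each half to $S_{i+1}$ by a copy of $H_s$. Go through the $2d$ matchings in turn, performing a move from $S_i$ to $S_{i+1}$ along every edge. Then perform an erasure on each block of $S_{i+1}$.

Let $c_i$ be the number of tokens in $S_i$, and put $\phi_i=2^{-i}c_i$ and $\Phi=\sum_i\phi_i$. No operation increases $\Phi$. Write $\kappa=\beta/8$.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
The transfer at level $i$ decreases $\Phi$ by at least $\kappa(\phi_i-\phi_{i+1}/8)$, where $\phi_i$ and $\phi_{i+1}$ are taken before the transfer.
\end{lemma}

\begin{proof}
Consider the moment after the moves and before the erasures. Let $u$ be the number of tokens that moved, let $R$ be the set of occupied slots of $S_i$, and let $E$ be the set of vacant slots of $S_{i+1}$. During the moves, $S_i$ only loses tokens and $S_{i+1}$ only gains them. So the slots of $R$ were occupied throughout, and those of $E$ were vacant throughout. It follows that no edge joins $R$ to $E$.

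If $|E|<\beta s/2$, then $S_{i+1}$ holds more than $(1-\beta/2)s$ tokens, and the erasures leave at most $(1-\beta)s$. They remove at least $\beta s/2\ge\beta c_i/4$ tokens, each of weight $2^{-i-1}$. So $\Phi$ drops by at least $\kappa\phi_i$.

Otherwise, apply~\eqref{eq:exp} to both halves of $S_i$. This gives $c_i-u\le(c_{i+1}+u)/16$, and hence $u\ge\frac{16}{17}(c_i-c_{i+1}/16)$. The moves decrease $\Phi$ by
\[2^{-i-1}u\ \ge\ \tfrac{8}{17}(\phi_i-\phi_{i+1}/8).\]
Since $u\ge0$ and $\kappa\le8/17$, the lemma follows.
\end{proof}

A \emph{round} consists of the transfers at all even levels $i<L$, followed by the transfers at all odd levels $i<L$. Within each of these two phases, the transfers act on disjoint sets of slots. The schedule consists of $T=\lceil16(2L+1)/\beta\rceil$ rounds.

\begin{lemma}[Potential Lemma]\label{lem:potential}
The schedule leaves at most $5N$ tokens.
\end{lemma}

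\begin{proof}
Let $\theta=2^{-L}N$, so that $\phi_L\le\theta$ at all times. At the start of a round, let $P$ and $Q$ be the sums of $\phi_i$ over the even and the odd levels. Let $P'$ and $Q'$ be these sums after the first phase, and let $\Delta_1$ and $\Delta_2$ be the drops of $\Phi$ in the two phases. Summing Lemma~\ref{lem:transfer} over each phase gives
\[\Delta_1\ge\kappa(P-\theta-Q/8),\qquad \Delta_2\ge\kappa(Q'-\theta-P'/8).\]
Even levels gain no tokens in the first phase. So $P'\le P$, and $Q'=P+Q-\Delta_1-P'\ge Q-\Delta_1$. The total drop $\Delta=\Delta_1+\Delta_2$ therefore satisfies
\[\Delta\ge\kappa\big(\tfrac78\Phi-2\theta-\Delta\big).\]
Since $\kappa\le1/8$, we get $\Delta\ge\frac{8\kappa}{9}(\frac78\Phi-2\theta)\ge\frac\kappa2(\Phi-4\theta)$.

Thus a round replaces $\Phi-4\theta$ by at most $(1-\beta/16)(\Phi-4\theta)$. Initially $\Phi\le2^{L+1}N=2^{2L+1}\theta$, so after $T$ rounds $\Phi\le5\theta$. Each token contributes at least $2^{-L}$ to $\Phi$, so at most $5N$ tokens remain.
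\end{proof}

\paragraph{Correctness.}
A round has $O(d)$ layers, each consisting of stages on disjoint slots. These stages have constant depth and fan-out, and a layer has total size $O(n)$. A path in the circuit crosses each layer at most once forwards and once backwards. Lemmas~\ref{lem:token} and~\ref{lem:potential} therefore give the following theorem, which is also what we use in the applications.

\begin{theorem}\label{thm:resolver}
For every $\delta>0$ there is a constant $C$ with the following property. Given $L\ge1$ and a $\delta$-\PC instance with $N$ nodes, of the form in Theorem~\ref{thm:pcp}, one can construct a resolver with
\[\text{width } n=(2^{L+1}-1)N,\qquad\text{defect } 5N,\qquad\text{depth at most } CL.\]
Its size is at most $CnL$, its fan-out is at most $C$, and the construction takes time polynomial in $n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
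Apply Lemma~\ref{lem:feedback} to this resolver. We get $|F|=n\ge2^LN$, and it is \PPAD-hard to satisfy more than $5N$ feedback gates. For part 2, take $c=1/(2C)$, $D_0=8C$, and $L=\lfloor D/C\rfloor$. Then $2^{-cD}n\ge2^{D/(2C)-1}N\ge8N$. For part 3, take $L=\lceil\alpha^{-1}\log_2(6N)\rceil$. Then $n$ is polynomial in $N$, we have $n^\alpha\ge6N$, and the depth is at most $C\log_2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Play the token game on $k$ slots with the resolver of Lemma~\ref{lem:pair}, so that $N=2$ and $h=1$. For $i=1,\dots,k-1$, perform an erasure on $\{i,i+1\}$ and then a move from $i$ to $i+1$. The erasure leaves at most one token on the two slots, so slot $i$ is vacant after the move. It is never used again. At the end only slot $k$ can hold a token. Lemma~\ref{lem:token} gives a resolver of width $k$ and defect $1$, and Lemma~\ref{lem:feedback} completes the proof.
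\end{proof}

\section{Applications}

\subsection{Brouwer Fixed Points}\label{sec:real}

As in~\cite{DFHM24}, an open circuit can be run on inputs from $[0,1]$. We interpret \NOT, \AND, and \OR as $1-z$, $\min$, and $\max$, and the other logical gates accordingly. A \PURE gate maps $z$ to $(\min\{1,2z\},\max\{0,2z-1\})$. We call this the \emph{real run}. Reading every number in $(0,1)$ as $\bot$ turns it into an evaluation.

On rational inputs the real run can be computed exactly in polynomial time. At depth $D$, each output depends on at most $2^D$ inputs, and is $2^D$-Lipschitz in the $\ell_\infty$-norm. We write $\clip(z)=\max\{0,\min\{1,z\}\}$.

For any map $f:[0,1]^n\to[0,1]^n$, the center $p$ of the cube has $|f_i(p)-p_i|\le1/2$ for all $i$. It is hard to do better even on very few coordinates.

\begin{theorem}
Fix $\eps\in(0,1/2)$. Let $f:[0,1]^n\to[0,1]^n$ be given by a circuit of $\min$, $\max$, and affine gates, and call $i$ \emph{good} for $p$ if $|f_i(p)-p_i|\le\eps$.
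\begin{enumerate}
\item For every $n\ge2$, it is \PPAD-hard to find a point with two good coordinates.
\item \pcp For every $\eta>0$ there is a $d$ such that it is \PPAD-hard to find a point with $\eta n$ good coordinates, even if each $f_i$ is $d$-Lipschitz and depends on at most $d$ coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
By increasing $\eps$ we may assume that it is rational. Run a resolver on the inputs $x_i=\clip\big((p_i-\eps)/(1-2\eps)\big)$, and put $f_i(p)=1-x_i^*$. If $x_i^*=1$, then $x_i\ne0$, so $p_i>\eps$ while $f_i(p)=0$. If $x_i^*=0$, then $x_i\ne1$, so $p_i<1-\eps$ while $f_i(p)=1$. Hence every good coordinate has $x_i^*\in(0,1)$. For part 1, use the resolver from the proof of Theorem~\ref{thm:two}. For part 2, use Theorem~\ref{thm:resolver} with $2^L>5/\eta$.
\end{proof}

\subsection{Graphical Games}

In a graphical game the players are the vertices of a directed graph. The payoff of a player lies in $[0,1]$, and is given by a table indexed by her own action and those of her in-neighbors. The game is \emph{win-lose} if all payoffs are $0$ or $1$.

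For a mixed profile $\mathbf s$, let $u_i(a)$ be the expected payoff of player $i$ when she plays $a$ and the others follow $\mathbf s$. Her \emph{regret} is $\max_au_i(a)-\sum_as_i(a)u_i(a)$. The profile is an \emph{$\eps$-Nash equilibrium} ($\eps$-NE) if all regrets are at most $\eps$. Player $i$ is \emph{$\eps$-well-supported} if every action $a$ with $s_i(a)>0$ has $u_i(a)\ge\max_bu_i(b)-\eps$.

\subsubsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
The following can be computed in polynomial time in a graphical game.
\begin{enumerate}
\item If all players have $m$ actions and $k\in[m]$, a profile in which at least a $k/m$ fraction of the players have regret at most $1-1/k$.
\item If all in-degrees are at most $d$, a $\big(1-\frac1{e(d+1)}\big)$-NE.
\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, identify the actions with $\mathbb Z_m$. Give each player $i$ an independent uniform offset $o_i$, and let her mix uniformly over $o_i,\dots,o_i+k-1$. Her first best response depends only on the offsets of her in-neighbors, so it lies in her support with probability $k/m$. In that case her regret is at most $1-1/k$. The number of offset combinations relevant to $i$ is the size of her payoff table, so the method of conditional expectations makes the choice deterministic.

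For part 2, fix a pure profile $\mathbf a$, and let $b_i$ be a best response to it. Each player chooses $b_i$ with probability $p=1/(d+1)$, and $a_i$ otherwise. All in-neighbors of $i$ follow $\mathbf a$ with probability at least $(1-p)^d\ge1/e$. So $b_i$ is within $1-1/e$ of the best payoff, and the regret of $i$ is at most $p(1-1/e)+1-p=1-p/e$.
\end{proof}

In part 1, the choice $k=m$ is uniform mixing, which gives a $(1-1/m)$-NE. The choice $k=1$ makes a $1/m$ fraction of the players $0$-well-supported.

\subsubsection{Lower Bounds}

\begin{theorem}\label{thm:games}
\pcp Fix $m\ge2$. Each of the following is \PPAD-hard in win-lose graphical games with $m$ actions per player and bounded degree.
\begin{enumerate}
\item For $\eps<1-1/m$, finding a profile with average regret at most $\eps$. In particular, finding an $\eps$-NE is \PPAD-hard.
\item For $\eps<1$ and $\eta(1-\eps)>1/m$, finding a profile in which at least an $\eta$ fraction of the players have regret at most $\eps$.
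\item For $\eps<1$ and $\eta>1/m$, finding a profile in which at least an $\eta$ fraction of the players are $\eps$-well-supported.
\end{enumerate}
Moreover, there is a $c'>0$ such that, for all large $d$, finding a $(1-d^{-c'})$-NE is \PPAD-hard in games of in-degree at most $d$.
\end{theorem}

By Theorem~\ref{thm:upper}, parts 1 and 3 are tight, and part 2 is tight whenever $1/(1-\eps)$ is an integer.

The rest of this section proves Theorem~\ref{thm:games}. As in~\cite{DFHM24}, we use groups of players so that mixed strategies can be estimated from the actions played. Each group is rewarded for one of its rarely played actions, and the resolver breaks the ties between these actions.

\paragraph{The game.}
Fix a rational $\tau\in(0,1/4]$, and take the resolver of Theorem~\ref{thm:resolver} with $L=\lceil\log_2(10m/\tau)\rceil$. Let $D\le CL$ be its depth. Label its slots by pairs $(g,a)\in[M]\times[m]$, where $M=\lfloor n/m\rfloor$, and give any leftover slots the input $0$. Note that $M\ge n/(2m)\ge5N/\tau$.

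Let $\mu=(\mu_g)_{g\in[M]}$ be a list of distributions on $[m]$. Perform the real run on the inputs
\[x_{g,a}=\clip\Big(1-\frac{\mu_g(a)-1/m}{\tau}\Big),\]
and call the outputs $z_{g,a}(\mu)$. The \emph{winner} $w_g(\mu)$ is the least $a$ with $z_{g,a}(\mu)\ge1/2$. It exists, because some action has $\mu_g(a)\le1/m$, and for that action $z_{g,a}(\mu)=x_{g,a}=1$.

The game has $M$ groups of $K$ players, where
\[r=\frac{\tau}{2^{D+2}},\qquad K=\Big\lceil\frac{2}{r^2}\ln\frac{m2^{D+1}}{\tau}\Big\rceil.\]
Given a pure profile, let $\hat\mu_g$ be the empirical distribution of the actions in group $g$. A player in group $g$ receives $1$ if her action is $w_g(\hat\mu)$, and $0$ otherwise.

The winner of a group depends on at most $m2^D$ entries of $\hat\mu$. So the in-degrees are at most $Km2^D=(m/\tau)^{O(1)}$. The out-degrees obey a bound of the same form, since the resolver has constant fan-out. For fixed $m$ and $\tau$, the game is constructed in polynomial time.

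\paragraph{Resolved groups.}
Fix a mixed profile $\mathbf s$, and let $\mu_g$ be the average of the strategies in group $g$. Call $g$ \emph{resolved} if $z_{g,a}(\mu)\in\{0,1\}$ for all $a$.

\begin{lemma}\label{lem:group}
Let $g$ be resolved, and let $w=w_g(\mu)$. Then $\mu_g(w)<1/m+\tau$. Moreover, every player $i$ in group $g$ has $u_i(w)\ge1-\tau$, and $u_i(a)\le\tau$ for all $a\ne w$.
\end{lemma}

\begin{proof}
We have $z_{g,w}(\mu)=1$, and so $x_{g,w}\ne0$. This is the first claim.

Fix any action for player $i$, and let the other players follow $\mathbf s$. Each entry of $\hat\mu$ is an average of $K$ independent indicator variables, and its mean is within $1/K\le r/2$ of the corresponding entry of $\mu$. By Hoeffding's inequality, it differs from that entry by more than $r$ with probability at most $2e^{-Kr^2/2}\le\tau/(m2^D)$.

So with probability at least $1-\tau$, all entries on which the outputs of group $g$ depend are within $r$ of their values in $\mu$. In this event $|z_{g,a}(\hat\mu)-z_{g,a}(\mu)|\le2^Dr/\tau=1/4$ for every $a$. Since $g$ is resolved, it follows that $w_g(\hat\mu)=w$.
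\end{proof}

\paragraph{The hardness result.}
From $\mathbf s$ we compute $\mu$ and the real run at $\mu$. If more than $5N$ outputs lie in $(0,1)$, then we obtain a solution of the $\delta$-\PC instance. Suppose that this does not happen. Then at most $5N\le\tau M$ groups are unresolved. We show that $\mathbf s$ solves none of the problems in the theorem, provided that $\tau$ is small enough.

By Lemma~\ref{lem:group}, a player $i$ in a resolved group has regret at least $(1-2\tau)(1-s_i(w))$. The average regret in that group is therefore at least $(1-2\tau)(1-1/m-\tau)\ge1-1/m-3\tau$. Over all players, the average regret is at least
\[1-1/m-4\tau.\]
This proves part 1. A profile as in part 2 has average regret at most $1-\eta(1-\eps)<1-1/m$, so part 2 follows from part 1.

For part 3, choose $\tau$ with $\eps<1-2\tau$ and $1/m+2\tau<\eta$. In a resolved group, an $\eps$-well-supported player must play $w$ with probability $1$. Such players form at most a $\mu_g(w)<1/m+\tau$ fraction of the group. So at most a $1/m+2\tau$ fraction of all players are $\eps$-well-supported.

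For the last claim, take $m\ge8$ and $\tau=1/m$. Then finding a $(1-6/m)$-NE is hard, and the in-degrees are at most $m^{C'}$ for a constant $C'$ that does not depend on $m$. Choosing $m=\lfloor d^{1/C'}\rfloor$ and $c'=1/(2C')$ completes the proof of Theorem~\ref{thm:games}.

\appendix

\section{The Algorithm for \FC}\label{app:alg}

We prove part 1 of Theorem~\ref{thm:main}. Give each feedback gate $g$ a parameter $p_g\in[0,1]$, and write $q_g=\clip(3p_g-1)$. If $g$ is logical, set its output to $q_g$. If $g$ is a \PURE gate, set its outputs to $\min\{1,2q_g\}$ and $\max\{0,2q_g-1\}$. Compute all other nodes by the real run of Section~\ref{sec:real}, and read numbers in $(0,1)$ as $\bot$. This satisfies every gate outside $F$.

For a logical gate $g\in F$, let $f_g(p)$ be the real value that $g$ would compute from its inputs. For a \PURE gate $g\in F$, let $f_g(p)$ be the value of its input. Suppose that $|f_g(p)-p_g|\le1/3$. Then $q_g=f_g(p)$ whenever $f_g(p)\in\{0,1\}$, and so $g$ is satisfied.

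Each $f_g$ is $6\cdot2^D$-Lipschitz and depends on at most $2^{D+1}$ parameters. Join two distinct feedback gates if the function of one depends on the parameter of the other. This graph has average degree at most $2^{D+2}$. Repeatedly choosing a vertex of minimum degree and deleting its neighbors gives an independent set $J$ with $|J|\ge|F|/(2^{D+2}+1)\ge2^{-D-3}|F|$.

Set $p_g=0$ for $g\notin J$. For $g\in J$, the difference $f_g(p)-p_g$ is now a $7\cdot2^D$-Lipschitz function of $p_g$ alone. It is nonnegative at $0$ and nonpositive at $1$. After $D+5$ bisection steps we have a point at which its absolute value is at most $7/32<1/3$. These choices do not affect each other, so all gates of $J$ are satisfied. Since $D\le|V|$, the running time is polynomial.

\section{Hardness of \SSp}\label{app:sperner}

Chen and Deng~\cite{CD09} proved the following problem \PPAD-hard. A circuit colors the grid $\{0,\dots,M-1\}^2$ with colors $\mathsf A,\mathsf B,\mathsf C$, where $M\ge2$ is a power of two. Up to symmetry, the left side has color $\mathsf A$, the rest of the bottom side has color $\mathsf B$, and the rest of the boundary has color $\mathsf C$. The task is to find a unit square that has all three colors.

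Replace each point by a $2\times2$ block of the same color, and then recolor the two leftmost points of the top row with $\mathsf C$. The colors within $\ell_\infty$-distance $1$ of any point of the new grid all occur in one unit square of the old grid. Indeed, three consecutive rows or columns meet at most two blocks. A neighborhood that contains a recolored point lies within the blocks of the top left unit square, which already has color $\mathsf C$.

Label the $\mathsf A$-points $(0,0)$ and the $\mathsf B$-points $(1,0)$. Label a $\mathsf C$-point $(0,1)$ if there is an $\mathsf A$-point within distance $1$, and $(1,1)$ otherwise. The bottom row has $\lambda_2=0$ and the top row has $\lambda_2=1$. The left column has $\lambda_1=0$, since its only $\mathsf C$-point lies above an $\mathsf A$-point. The right column has $\lambda_1=1$, since the last two columns contain no $\mathsf A$-point.

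A set on which neither $\lambda_1$ nor $\lambda_2$ is constant contains two points with complementary labels. Points labeled $(0,0)$ and $(1,1)$ are never within distance $1$. So a solution contains a point labeled $(0,1)$ within distance $1$ of a $\mathsf B$-point. All three colors occur within distance $1$ of this point, and we obtain the required unit square.

\begin{thebibliography}{DFHM26}

\bibitem[AKS83]{AKS83} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica}, 3(1), 1983.

\bibitem[BPR16]{BPR16} Y. Babichenko, C. Papadimitriou, and A. Rubinstein. Can almost everybody be almost happy? In \emph{ITCS}, 2016.

\bibitem[CD09]{CD09} X. Chen and X. Deng. On the complexity of 2D discrete fixed point problem. \emph{Theoretical Computer Science}, 410(44), 2009.

\bibitem[CDT09]{CDT09} X. Chen, X. Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{Journal of the ACM}, 56(3), 2009.

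\bibitem[DFHM24]{DFHM24} A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 71(5), 2024. arXiv:2209.15149.

\bibitem[DFHM26]{DFHM26} A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD. arXiv:2604.27276, 2026.

\bibitem[DGP09]{DGP09} C. Daskalakis, P. Goldberg, and C. Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM Journal on Computing}, 39(1), 2009.

\bibitem[Din07]{Din07} I. Dinur. The PCP theorem by gap amplification. \emph{Journal of the ACM}, 54(3), 2007.

\bibitem[DLWZ26]{DLWZ26} X. Deng, N. Li, Z. Wang, and J. Zhang. Hardness amplification for approximate Nash equilibrium with constantly many players. arXiv:2610.25608, 2026.

\bibitem[FFL18]{FFL18} S. Friedrichs, M. F\"ugger, and C. Lenzen. Metastability-containing circuits. \emph{IEEE Transactions on Computers}, 67(8), 2018.

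\bibitem[GRRS24]{GRRS24} R. Gao, M. Roghani, A. Rubinstein, and A. Saberi. Hardness of approximate Sperner and applications to envy-free cake cutting. In \emph{FOCS}, 2024. arXiv:2409.15713.

\bibitem[HLW06]{HLW06} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS}, 43(4), 2006.

\bibitem[KM26]{KM26} P. Kanellopoulos and T. Melissourgos. Tight inapproximability for generalized circuits. arXiv:2610.26772, 2026.

\bibitem[LMM03]{LMM03} R. Lipton, E. Markakis, and A. Mehta. Playing large games using simple strategies. In \emph{EC}, 2003.

\bibitem[Ope26]{Ope26} OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Pap94]{Pap94} C. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. \emph{Journal of Computer and System Sciences}, 48(3), 1994.

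\bibitem[Pip96]{Pip96} N. Pippenger. Self-routing superconcentrators. \emph{Journal of Computer and System Sciences}, 52(1), 1996.

\bibitem[Raz98]{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27(3), 1998.

\bibitem[Rub18]{Rub18} A. Rubinstein. Inapproximability of Nash equilibrium. \emph{SIAM Journal on Computing}, 47(3), 2018.

\bibitem[Spi96]{Spi96} D. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\end{thebibliography}
\end{document}
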